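\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Thmint}{Theorem}
\renewcommand{\theThmint}{\Alph{Thmint}}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem*{Remint}{Remark}

\newcommand{\Cs}{C$^\ast$}
\newcommand{\sd}{^{\ast\ast}}
\newcommand{\rc}{\rtimes_{\mathrm r}}
\newcommand{\votimes}{\mathbin{\bar{\otimes}}}
\newcommand{\IC}{\mathbb C}
\newcommand{\IK}{\mathbb K}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\acts}{\curvearrowright}

\title[Amenable actions from a lamplighter group]
{A lamplighter construction of amenable actions on stably finite simple \Cs-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Suzuki proved that each countable group acts amenably on some
stably finite simple separable nuclear \Cs-algebra.
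We give a short proof of this theorem.
Our algebra is the crossed product of a commutative \Cs-algebra by a lamplighter group,
which acts through two explicit measure preserving homeomorphisms.
\end{abstract}
\maketitle

\section{Introduction}
Let $\alpha$ be an action of a discrete group $\Gamma$ on a \Cs-algebra $A$,
and let $\Gamma$ act on $\ell^\infty(\Gamma)\votimes A\sd$
by left translation on the first factor and by $\alpha\sd$ on the second.
Following Anantharaman-Delaroche \cite{AD}, one calls $\alpha$ \emph{amenable}
when this algebra has an equivariant conditional expectation onto $1\otimes A\sd$.
That a non-amenable group can act amenably on a \emph{simple} \Cs-algebra
was discovered by Suzuki \cite{Suzeq}.
His examples, like the later ones of Ozawa and Suzuki \cite{OS}, are purely infinite.
Stably finite examples were first obtained in \cite{Suzsf},
whose main theorem we reprove here.

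\begin{Thmint}[Suzuki]\label{Thmint:Main}
Let $\Gamma$ be a countable group.
Then there is an amenable action of $\Gamma$ on a nonzero \Cs-algebra $A$
which is simple, separable, nuclear, and stably finite.
\end{Thmint}

As in \cite{Suzsf}, the algebra will be non-unital and will carry
a faithful $\Gamma$-invariant tracial weight
which is densely defined and lower semi-continuous.

The original proof first passes to a finitely generated group
by the Higman--Neumann--Neumann theorem.
It then builds an equivariant endomorphism out of a Fock space and a trace-scaling automorphism,
dilates it by an inductive limit, and takes the crossed product by $\IZ$.
Simplicity is established with Pedersen ideals and Kishimoto's theorem on outer automorphisms.
A second proof \cite{SuzP} rests on an analysis of Pimsner algebras and their KMS weights.
It gives finer information, for instance actions on non-unital simple AF-algebras,
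which we do not pursue.

None of this machinery is needed below.
We take $A=C_0(X)\rc L$, where $L$ is the lamplighter group $(\IZ/3\IZ)\wr\IZ$.
A point of $X$ describes a walker on $\Gamma\times\IZ$:
it consists of the present position and the list of all past and future steps.
One generator of $L$ carries out the next step.
The other alters the record of the last step without moving the walker.
The action is minimal because walkers can go anywhere and their past can be rewritten at will.
Both generators preserve the obvious measure and commute with left translation by $\Gamma$.

Besides basic properties of crossed products, for which see Chapter 4 of \cite{BO},
we use two classical facts.
\begin{itemize}
\item[(F1)] (\cite{AS}; see \cite{KT} for compact spaces.)
Let a discrete group $H$ act on a locally compact Hausdorff space $X$.
Suppose that the action is \emph{minimal}
(the only invariant open sets are $\emptyset$ and $X$)
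and \emph{topologically free}
(the fixed point set of each $h\neq e$ has empty interior).
Then $C_0(X)\rc H$ is simple.
\item[(F2)] (\cite{AD}, Th\'eor\`eme 4.5.)
An action of a discrete group $\Gamma$ on a nuclear \Cs-algebra $A$ is amenable
if and only if $A\rc\Gamma$ is nuclear.
\end{itemize}
In our situation each of them can be replaced by a one-paragraph argument,
which we give in Remark \ref{Rem:obs}.

\begin{Remint}
(1): The plan of starting from a proper $\Gamma$-action
and reaching simplicity through a commuting random walk comes from \cite{Suzsf}.
Keeping the walker's past does for us what the trace-scaling automorphism does there.

\vspace{5pt}
\noindent
(2): Applying (F1) and (F2) to two commuting actions on a space,
one of them a minimal action of an amenable group,
is also how Suzuki \cite{SuzAF} recently obtained amenable actions of free groups
on unital simple AF-algebras.
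His space is compact and is found by a Baire category argument.
Unital algebras cannot give Theorem \ref{Thmint:Main},
since they force $\Gamma$ to be exact (\cite{OS}, Corollary 3.6).
Our contribution is an explicit non-compact system which works for every $\Gamma$.

\vspace{5pt}
\noindent
(3): The map $T$ below is the usual skew product of a random walk (cf.~\cite{Kak}),
and the action of $L$ on lamp configurations is standard.
Placing the $n$-th element of $\Gamma$ on the $n$-th level of $\Gamma\times\IZ$
is in the spirit of the wreath product embeddings of \cite{NN}.
\end{Remint}

\subsection*{Notations}
We write $\IZ/3\IZ=\{-1,0,1\}$ and let $\Omega$ be the compact group $(\IZ/3\IZ)^{\IZ}$.
The shift $\sigma$ on $\Omega$ is given by $(\sigma\omega)_k=\omega_{k+1}$.
The element $\delta_k\in\Omega$ has entry $1$ at $k$ and $0$ elsewhere,
so that $\sigma\delta_k=\delta_{k-1}$.

The $\delta_k$ generate the subgroup $D=\bigoplus_{\IZ}\IZ/3\IZ$ of $\Omega$,
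and the lamplighter group is $L:=D\rtimes_\sigma\IZ$.
It is countable and solvable, hence amenable.

For a reduced crossed product $A=C_0(X)\rc L$,
we write $u_h$, $h\in L$, for the canonical unitaries in the multiplier algebra $\cM(A)$,
and $E\colon A\to C_0(X)$ for the canonical faithful conditional expectation.

\section{Proofs}
\begin{proof}[Proof of Theorem \ref{Thmint:Main}]
Write $\Gamma=\{s_n:n\in\IZ\}$, with repetitions allowed.
Define three permutations of the discrete set $V:=\Gamma\times\IZ$ by
\[\pi_0(g,n):=(gs_n,n),\qquad \pi_{\pm1}(g,n):=(g,n\pm1).\]
Any $(g,n)$ is carried to any $(g',n')$ by some composite of these maps:
go to a level $j$ with $s_j=g^{-1}g'$, apply $\pi_0$, and go to level $n'$.

Put $X:=V\times\Omega$.
Let $\mu$ be the product of the counting measure on $V$
and the Haar probability measure on $\Omega$.
Define $T,R\colon X\to X$ by
\[T(v,\omega):=(\pi_{\omega_1}(v),\sigma\omega),\qquad
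R(v,\omega):=(v,\omega+\delta_0).\]
Both are $\mu$-preserving homeomorphisms.
For $T$, this is because it is the composite of
$(v,\omega)\mapsto(\pi_{\omega_1}(v),\omega)$ and $\mathrm{id}_V\times\sigma$.
Let $\Gamma$ act on $X=\Gamma\times\IZ\times\Omega$ by left translation in the first coordinate.
This action preserves $\mu$ and commutes with $T$ and $R$.

We first check that $T$ and $R$ generate an action of $L$.
Put $R_k:=T^{-k}RT^k$ for $k\in\IZ$, so that $TR_kT^{-1}=R_{k-1}$.
Then
\begin{equation}\label{eq:past}
R_k(v,\omega)=(v,\omega+\delta_k)\qquad\text{for all }k\leq0.
\end{equation}
This follows by downward induction on $k$,
since for $k\leq 0$ we have
$T(v,\omega+\delta_k)=(\pi_{\omega_1}(v),\sigma\omega+\delta_{k-1})$.
In particular the $R_k$ with $k\leq0$ commute with each other.
Conjugating by powers of $T$, we see that all the $R_k$ commute with each other.
As $R_k^3=\mathrm{id}$, there is an action $L\acts X$ in which
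$\delta_k$ acts by $R_k$ and the generator of $\IZ$ acts by $T$.

This action is topologically free.
Indeed, an element $(d,m)\neq e$ of $L$ transforms the $\Omega$-coordinate by
$\omega\mapsto\sigma^m\omega+d$.
The equation $\omega=\sigma^m\omega+d$ has no solution when $m=0$.
When $m\neq0$, a solution is determined by $\omega_1,\dots,\omega_{|m|}$.
So the fixed points of $(d,m)$ lie in $V\times P$ for a finite set $P\subset\Omega$,
and $V\times P$ has empty interior.

To prove minimality, let $U\subset X$ be a non-empty $L$-invariant open set, and put
\[W:=\{v\in V:\{v\}\times\Omega\subset U\}.\]
Suppose that $U$ contains a cylinder
\[C=\{v\}\times\{\omega:\omega_k=\eta_k\text{ for }|k|\leq n\},
\qquad v\in V,\ \eta\in\Omega,\ n\geq1.\]
Then, with $v':=\pi_{\eta_n}\cdots\pi_{\eta_1}(v)$, it also contains
\[T^n(C)=\{v'\}\times\{\omega:\omega_{k-n}=\eta_k\text{ for }|k|\leq n\}.\]
Only the coordinates $-2n,\dots,0$ are prescribed here,
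and by \eqref{eq:past} the group $L$ can change them arbitrarily without moving $v'$.
Hence $v'\in W$.
Since $U$ contains some cylinder, $W$ is non-empty.
The case $n=1$ shows that $\pi_i(W)\subset W$ for $i=-1,0,1$.
Therefore $W=V$, that is, $U=X$.

Now set
\[A:=C_0(X)\rc L.\]
This algebra is separable, it is nuclear because $L$ is amenable, and it is simple by (F1).
Since $\mu$ is an $L$-invariant Radon measure of full support, the formula
\[\tau(a):=\int_X E(a)\,d\mu,\qquad a\in A_+,\]
defines a faithful, densely defined, lower semi-continuous tracial weight.
The projections $q_F:=\chi_{F\times\Omega}$, for finite $F\subset V$,
have finite trace and form an approximate unit of $A$.
So the unitization of $A$ is the inductive limit of the algebras $q_FAq_F+\IC1$,
each of which has a faithful tracial state.
Thus $A$ is stably finite.

Finally, as the actions of $\Gamma$ and $L$ commute,
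the action of $\Gamma$ on $C_0(X)$ extends to a $\tau$-preserving action
$\alpha\colon\Gamma\acts A$ which fixes every $u_h$.
We have
\[A\rc\Gamma\cong(C_0(X)\rc\Gamma)\rc L
\cong\bigl(\IK(\ell^2(\Gamma))\otimes C_0(\IZ\times\Omega)\bigr)\rc L,\]
where $\IK$ stands for the compact operators.
The last algebra is a crossed product of a nuclear \Cs-algebra by an amenable group,
so it is nuclear.
By (F2), $\alpha$ is amenable.
\end{proof}

\begin{Rem}\label{Rem:obs}
We retain the notation of the proof.
The first two items show how to do without (F1) and (F2).

\vspace{5pt}
\noindent
(1): Here is the usual argument for simplicity.
Let $I$ be a nonzero closed ideal of $A$, and take $a\in I_+$ with $\|E(a)\|=1$.
Choose a finite set $F\subset L\setminus\{e\}$ and $b=\sum_{h\in F}f_hu_h$,
with $f_h\in C_0(X)$, such that $\|a-E(a)-b\|<1/4$.
By topological freeness, the open set $\{E(a)>1/2\}$ contains a point moved by every $h\in F$.
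It therefore contains a non-empty compact open set $K$ with $hK\cap K=\emptyset$ for all $h\in F$.
For $p:=\chi_K$ we get $pbp=0$, whence $pap\geq p/4$ and $p\in I$.
By minimality the translates of $K$ cover $X$.
So $C_0(X)\subset I$ and $I=A$.

\vspace{5pt}
\noindent
(2): The conditional expectation required for amenability can be written down.
Represent $M:=A\sd$ in standard form \cite{Haa}.
This provides an antiunitary involution $J$ with $JMJ=M'$,
and a unitary representation $w$ of $\Gamma$
which implements $\alpha\sd$ and commutes with $J$.
Let $p_g\in\cM(A)\subset M$ be the characteristic function of $\{g\}\times\IZ\times\Omega$.
These projections sum to $1$, and $w_tp_gw_t^\ast=p_{tg}$.
Fix a left invariant mean $\mathfrak m$ on $L$.
For $f\in\ell^\infty(\Gamma,M)=\ell^\infty(\Gamma)\votimes M$, define, in the weak operator sense,
\[\Phi_0(f):=\sum_{g\in\Gamma}f(g)\,Jp_gJ,\qquad
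\Phi(f):=\int_L (Ju_hJ)\,\Phi_0(f)\,(Ju_hJ)^\ast\,d\mathfrak m(h).\]
The map $\Phi_0$ is unital and completely positive,
sends $1\otimes x$ to $x$ for $x\in M$,
and intertwines the diagonal action with $\mathrm{Ad}\,w$.
The same holds for $\Phi$, because each $Ju_hJ$ commutes with $M$ and with $w$.
The range of $\Phi_0$ commutes with $JC_0(X)J$.
So does the range of $\Phi$, because each $Ju_hJ$ normalizes $JC_0(X)J$.
By the invariance of $\mathfrak m$, the range of $\Phi$ also commutes with every $Ju_hJ$.
Hence it lies in $(JMJ)'=M$,
and $\Phi$ is an equivariant conditional expectation onto $M$.

\vspace{5pt}
\noindent
(3): Like the example in \cite{Suzsf}, ours has a simple and stably finite crossed product.
Indeed, $\Gamma$ acts freely on $X$ and does not change the $\Omega$-coordinate,
so the fixed point argument above shows that $\Gamma\times L\acts X$ is topologically free.
This action is also minimal and preserves $\mu$.
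The reasoning used for $A$ thus applies to
$A\rc\Gamma\cong C_0(X)\rc(\Gamma\times L)$.

\vspace{5pt}
\noindent
(4): When $\Gamma$ is non-amenable, $L$ cannot be replaced by $\IZ$ or by a locally finite group.
To see this, let a group $H$ act minimally on $X$, preserving $\mu$ and commuting with $\Gamma$.
Put $K:=\{(e,0)\}\times\Omega$.
Given a finite set $S\subset\Gamma$, compactness provides a finite set $F\subset H$ with $SK\subset FK$.
Then $S^nK\subset F^nK$ for all $n$, and comparing measures gives $|S^n|\leq|F^n|$.
Since $|S^n|$ grows exponentially for some $S$,
the group $H$ has a finitely generated subgroup of exponential growth.
\end{Rem}

\end{document}
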